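\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\cc{\mathbb C}
\def\nn{\mathbb N}
\def\la{\lambda}
\def\mcp{\mathcal P}
\def\mcd{\mathcal D}
\def\mcc{\mathcal C}
\def\mch{\mathcal H}
\def\spec{\operatorname{spec}}

\title{On the location of adjacencies and the self-similarity of Arnold tongues in the equation modelling the Josephson effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Arnold tongues of the equation $\dot x=\nu\sin x+a+s\sin t$, which models the overdamped Josephson junction. Each tongue is a chain of domains joined at points called adjacencies. Glutsyuk, Kleptsyn, Filimonov and Schurov proved for $|\nu|\le1$, and Bibilo and Glutsyuk for all $\nu$, that the adjacencies of the $r$-th tongue lie on the line $a=r$. We determine their ordinates: the $k$-th adjacency is the point where $-\nu^2/4$ is the $k$-th eigenvalue of an explicit self-adjoint Jacobi operator. We deduce that the adjacencies form increasing graphs over the whole $\nu$-semiaxis, that they interlace with optimal gaps, and that the boundary curves cross transversally at them. We prove Glutsyuk's Connectivity Conjecture, which says that the upper half of a tongue meets the line $a=r$ along a ray, and his Monotonicity Conjecture. Finally, we find the exact domain of the first return map of the associated Painlev\'e~3 flow. We show that this map sends every component of a tongue, from the second one on, diffeomorphically onto the next component.
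\end{abstract}

\section{Introduction}
\subsection{Main results}

The overdamped Josephson junction is modelled by the following equations on the torus $\rr^2/2\pi\zz^2$:
\begin{equation}\label{jos}
\dot x=\nu\sin x+a+s\sin t .
\end{equation}
In the physical notation, $\nu=1/\omega$, $a=B/\omega$ and $s=A/\omega$. We call $a$ the abscissa and $s$ the ordinate, and we write $\rho=\lim_{t\to\infty}x(t)/t$ for the rotation number. Changing the sign of $\nu$ or of $s$ preserves $\rho$, and changing the sign of $a$ changes the sign of $\rho$. Unless stated otherwise, we take $\nu>0$ and $s>0$.

\begin{definition}
For $r\in\zz$, the {\it $r$-th Arnold tongue} is the set $L_r=\{\rho=r\}$, and the line $a=r$ is its {\it axis}. An {\it adjacency} (also called a {\it constriction}) is a point with $s\ne0$ at which the period map of \eqref{jos} is the identity of the circle.
\end{definition}

The following results are known.
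\begin{itemize}
\item Only integer level sets of $\rho$ have interior points \cite{BKT}. The tongue $L_r$ lies between two analytic graphs $a=g_{r,0}(\nu,s)$ and $a=g_{r,\pi}(\nu,s)$, which meet exactly at its adjacencies \cite{KR,GKFS}.
\item The main theorem of \cite{GKFS} says that adjacencies have integer abscissas, and that for $\nu\le1$ they lie on the axis of their tongue. Bibilo and Glutsyuk \cite{BG} removed the restriction on $\nu$. They also showed that near an adjacency the axis stays in the tongue, and that for variable $\nu$ the adjacencies form regular analytic curves.
\item Exactly one such curve lands, as $\nu\to0$, at each positive zero $j_{r,k}$ of the Bessel function $J_r$ \cite{G23}. As $\nu\to\infty$, the tongues converge in the coordinates $(a,s-\nu)$ to a parquet \cite{G26}.
\item For $r\ge1$ the tongue $L_r$ contains a certain ray of its axis \cite{G18}. For large $\nu$ the upper half of the axis meets $\partial L_r$ at exactly one point that is not an adjacency \cite{GN}.
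\end{itemize}

These results do not exclude that adjacencies appear or disappear as $\nu$ varies, nor that the axis leaves the tongue and returns to it. We give a description valid for all $\nu$.

Let $T_a(s)$ be the operator in $\ell^2(\nn)$, $\nn=\{1,2,\dots\}$, given by
\begin{equation}\label{T}
(T_a(s)\xi)_n=n(n+a)\xi_n+\frac s2\Big(\sqrt{n(n+1)}\,\xi_{n+1}+\sqrt{n(n-1)}\,\xi_{n-1}\Big).
\end{equation}
It is self-adjoint and has simple eigenvalues $\la_1(a,s)<\la_2(a,s)<\dots$.

\begin{theorem}\label{thA}
Let $r\ge0$ be an integer.

1) For every $k\in\nn$ and $\nu>0$ the equation $\la_k(r,s)=-\nu^2/4$ has a unique solution $s=s_{r,k}(\nu)>0$. The points $(r,s_{r,k}(\nu))$, $k\in\nn$, are exactly the adjacencies of $L_r$ in the upper half-plane. Each $s_{r,k}$ extends to an even analytic function on $\rr$, with $s_{r,k}(0)=j_{r,k}$ and $s_{r,k}'(\nu)>0$ for $\nu>0$.

2) At every adjacency $\partial_sg_{r,0}\cdot\partial_sg_{r,\pi}<0$. Thus the two boundary curves cross each other and the axis transversally.

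3) For all $k\in\nn$ and $\nu>0$,
\begin{equation}\label{ineq}
s_{r,k}+1<s_{r+1,k}<s_{r,k+1}-1,\qquad s_{r,k}>\nu+r+2k-1 .
\end{equation}
The constants are optimal, since $s_{r,k}(\nu)-\nu\to r+2k-1$ as $\nu\to\infty$.
\end{theorem}

\begin{corollary}
In the space of parameters $(a,\nu,s)$, the connected components of the set of adjacencies of $L_r$ are the curves $\mcc_{r,k}=\{a=r,\ s=s_{r,k}(\nu)\}$. Each of them projects diffeomorphically onto the $\nu$-semiaxis and lands at a zero of $J_r$.
\end{corollary}

This proves \cite[Conjecture 6.8]{BG}, and the conjecture of \cite{G23} that there are no ``queer constriction curves''.

For $r\in\nn$ let $B_r$ be the $r\times r$ matrix whose only nonzero entries are $(B_r)_{n,n+1}=2\sqrt{n(r-n)}$, $1\le n<r$. Put
$$\sigma_r(s)=\|(s-B_r)^{-1}\|^{-1}.$$
This is the least singular value of $s-B_r$; for example, $\sigma_1=s$ and $\sigma_2=\sqrt{s^2+1}-1$. We will see that $\sigma_r$ is an increasing diffeomorphism of $(0,\infty)$. Denote its inverse by $s_{r,0}(\nu)$, and put $s_{0,0}=0$.

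\begin{theorem}\label{thB}
Let $r\in\nn$ and $\nu>0$. On the axis $a=r$ one has $\rho<r$ for $0<s<s_{r,0}(\nu)$ and $\rho=r$ for $s\ge s_{r,0}(\nu)$. The points of this ray other than its vertex and the adjacencies are interior points of $L_r$.
\end{theorem}

\begin{theorem}\label{thC}
Let $l\in\nn$, $l-1<a\le l$ and $s>0$. Then $\rho$ is a non-increasing function of $\nu\in[\sigma_l(s),\infty)$. If $\nu>\sigma_l(s)$ and $a=g_{r,\alpha}(\nu,s)$ for some $r\in\zz$ and $\alpha\in\{0,\pi\}$, then $\partial_\nu g_{r,\alpha}(\nu,s)>0$.
\end{theorem}

Theorem \ref{thB} is the Connectivity Conjecture \cite[Conjecture 1.14]{G18}. It also gives the conjectural statements C1 and C2 of \cite[Section 1]{GN}.

Theorem \ref{thC} applies to every boundary point on the segment $\{a=l,\ 0<s<s_{l,0}\}$. This proves the Monotonicity Conjecture of \cite{GN}, which was established there for the tongues $L_r$ with $r\equiv l\pmod 2$, $r\ne l$. The theorem also applies to the whole part of $\partial L_r$ where $0<s<s_{r,0}$, because there $a>r$ and so $\nu>\sigma_r(s)\ge\sigma_l(s)$. Hence, as $\nu$ grows, this part moves to the right while the vertex of the ray moves up. This is statement C3 of \cite{GN}.

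Our last result relates consecutive components of a tongue. Consider the system
\begin{equation}\label{iso}
\frac{dp}{ds}=q(1-p^2)-\frac as\,p,\qquad \frac{dq}{ds}=-p(1-q^2)+\frac{a-1}s\,q .
\end{equation}
This is the isomonodromic system of \cite[Subsection 6.2]{BG}, whose parameters $(\ell,\chi,a)$ are our $(a,p/2,sq)$. The ratio $q/p$ solves a Painlev\'e~3 equation.

\begin{definition}[\cite{BG,G23}]
Given $(a,\nu,s_0)$, take the solution of \eqref{iso} with $p(s_0)=0$, $q(s_0)=\nu/s_0$. If it remains finite up to a next zero $s_1>s_0$ of $p$, put $\mcp(a,\nu,s_0)=(a,\,s_1|q(s_1)|,\,s_1)$. We call $\mcp$ the {\it return map} and denote its domain by $\mcd$.
\end{definition}

The absolute value only accounts for the symmetry $\nu\mapsto-\nu$. For integers $r,k\ge0$ let $U_{r,k}$ be the set of those $(a,\nu,s)$ for which $s_{r,k}(\nu)<s<s_{r,k+1}(\nu)$ and $a$ is strictly between $g_{r,0}$ and $g_{r,\pi}$. When $k=0$ we replace the lower bound on $s$ by $0$. By Theorem \ref{thA}, the sets $U_{r,k}$ are the components of the interior of the three-dimensional tongue in $\{\nu,s>0\}$.

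\begin{theorem}\label{thD}
1) One has $\mcd=\{0<\nu<\nu_*(a,s)\}$, where $\nu_*(a,s)^2$ is the lowest eigenvalue of the operator
\begin{equation}\label{schr}
-4\frac{d^2}{dy^2}+(s\cosh y-|a|)^2+2s\sinh y\quad\text{in }L^2(\rr).
\end{equation}
Moreover, $\mcp(\mcd)\subset\mcd$, so all iterates of $\mcp$ are defined on $\mcd$. For $r\in\nn$ one has $\nu_*(r,s)=\sigma_r(s)$.

2) For $r\ge0$ and $k\ge1$ the sets $\mcc_{r,k}$ and $U_{r,k}$ lie in $\mcd$, and $\mcp$ maps them diffeomorphically onto $\mcc_{r,k+1}$ and $U_{r,k+1}$. The component $U_{r,0}$ is not contained in $\mcd$, and $\mcp$ maps $U_{r,0}\cap\mcd$ diffeomorphically onto $U_{r,1}$.
\end{theorem}

This solves the two problems on $\mcp$ stated in \cite[Subsection 1.1]{G23}; see also \cite[Problems 6.11--6.13]{BG}. In \cite{G23} the map was constructed near $\nu=0$ and shown to send the germ of $\mcc_{r,k}$ to the germ of $\mcc_{r,k+1}$. The transport of adjacencies by this deformation was recently studied numerically in \cite{T26}.

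\begin{remark}
The position of adjacencies on the axis and the limits of $s_{r,k}$ as $\nu\to0$ and $\nu\to\infty$ are not new \cite{BG,G23,G26}. For $r=0$, $k=1$ the second limit goes back to \cite{RP}. Our arguments give short independent proofs of these facts.
\end{remark}

\subsection{Sketch of the proofs and plan of the paper}

Equation \eqref{jos} is the projectivization of a linear system. In Section 2 we show that the Fourier coefficients of its periodic solutions satisfy two uncoupled self-adjoint eigenvalue problems, for $T_a(s)$ and for $T_{-a}(s)$. For $a=r\in\nn$ the second spectrum consists of the first one and of $r$ lower eigenvalues, given by the singular values of $s-B_r$. In Section 3 we deduce Theorems \ref{thA}--\ref{thC} from the dependence of these eigenvalues on the parameters. In Section 4 we study the linear system along a line of imaginary times. Its non-oscillation there is preserved by \eqref{iso} and turns out to be equivalent to the existence of a return.

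Several ingredients are borrowed. Buchstaber and Tertychnyi \cite{BT1,BT2} and Buchstaber and Glutsyuk \cite{BuG1,BuG2} described adjacencies, and other boundary points with integer abscissas, by entire and polynomial solutions of double confluent Heun equations. They used three-term recurrences and showed that the two kinds of solutions exclude each other. The $r$-fold differentiation in Lemma \ref{split} also comes from this theory; see the account in \cite{T26}. What we add to it is the self-adjoint form \eqref{T}, the resulting ordering of the eigenvalues, and the positivity of $(s-B_r)^{-1}$. At $\nu=0$ our equation is a form of the classical matrix method for zeros of Bessel functions \cite{GZ}. A link between poles of distinguished Painlev\'e solutions and Schr\"odinger operators is known in other settings, see e.g.\ \cite{M}.

\section{Preliminaries}
\subsection{The period map and the linear system}

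Put $\theta=x-\pi/2$, $\tau=t-\pi/2$, $c=\nu/2$ and $\mu=s/2$. Then \eqref{jos} becomes
\begin{equation}\label{th}
\theta'=\nu\cos\theta+f(\tau),\qquad f(\tau)=a+s\cos\tau .
\end{equation}
Let $h:\rr\to\rr$ be its flow map from $\tau=0$ to $\tau=2\pi$. We use the following standard facts \cite{BKT,KR,GKFS}. The map $h$ covers a M\"obius transformation of the circle and strictly increases with $a$. The function $\rho$ is continuous and does not decrease with $a$. For $\alpha\in\{0,\pi\}$, the graph $a=g_{r,\alpha}(\nu,s)$ is defined by the equation $h(\alpha)=\alpha+2\pi r$. One has $\rho=r$ exactly when $a$ lies between $g_{r,0}$ and $g_{r,\pi}$. The M\"obius transformation is hyperbolic strictly between the graphs, parabolic at points lying on just one of them, and the identity at their common points.

The substitution $e^{i\theta}=v/u$ identifies \eqref{th} with the projectivization of
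\begin{equation}\label{lin}
u'=-ifu-icv,\qquad v'=icu .
\end{equation}
Let $M$ be the monodromy of \eqref{lin} over the period $2\pi$, and put $\Delta=e^{i\pi a}\operatorname{tr}M$. Since $\det M=e^{-2\pi ia}$,
\begin{equation}\label{det}
\Delta-2\cos\pi a=-e^{i\pi a}\det(M-I).
\end{equation}
Multiplying the solutions by $\exp(\frac i2\int_0^\tau f)$ gives a traceless system. It preserves the real plane $u=\bar v$, on which $\theta=2\arg v$. So $\Delta$ is the discriminant of a real periodic system with polar angle $\theta/2$, and Floquet theory gives
\begin{equation}\label{floq}
\Delta=2\cos\pi\rho\ \text{ if }\rho\notin\zz,\qquad (-1)^r\Delta\ge2\ \text{ if }\rho=r\in\zz .
\end{equation}
Equality in the second formula holds exactly on the graphs of $g_{r,0}$ and $g_{r,\pi}$.

Let $e_\alpha=(u,v)$ be the solution of \eqref{lin} with initial value $(1,e^{i\alpha})$. For this solution $|v|^2=|u|^2=\exp(\nu\int_0^\tau\sin\theta)$. By the equation in variations, $\partial_ah(\alpha)$ and $\partial_\nu h(\alpha)$ are the integrals of $|u|^2$ and of $|u|^2\cos\theta$ over $[0,2\pi]$, divided by $|u(2\pi)|^2$. Therefore
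\begin{equation}\label{dg}
\partial_\nu g_{r,\alpha}=-\frac{N(e_\alpha)}{\int_0^{2\pi}|u|^2d\tau},\qquad N(u,v):=\operatorname{Re}\int_0^{2\pi}v\bar u\,d\tau .
\end{equation}

\subsection{Periodic solutions and the Jacobi operators}

The operator $T_a(s)$ is a perturbation of $\operatorname{diag}(n^2)$ with relative bound zero. Hence it is self-adjoint on the domain of $\operatorname{diag}(n^2)$, is bounded below, has compact resolvent, and depends analytically on $(a,s)$ \cite[Chapter VII]{K}. In the variables $u_n=\sqrt n\,\xi_n$, $u_0=0$, the equation $(T_a(s)+c^2)\xi=0$ reads
\begin{equation}\label{rec}
\Big(n+a+\frac{c^2}n\Big)u_n+\mu(u_{n+1}+u_{n-1})=0,\qquad n\ge1 .
\end{equation}
A bounded solution of \eqref{rec} satisfies $\sup_{j\ge n}|u_j|\le\frac Cn\sup_{j\ge n-1}|u_j|$ for large $n$. So it decays like $C^n/n!$. For $s>0$ an eigenvector is determined by $u_1$. Thus the eigenvalues are simple and analytic for $s>0$, and they are continuous up to $s=0$.

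For a real normalized eigenvector one has $\partial_a\la_k=\sum u_n^2$ and $\partial_s\la_k=\sum u_nu_{n+1}$. Consequently,
\begin{equation}\label{HF}
|\partial_s\la_k|<\partial_a\la_k,\qquad s\,\partial_s\la_k=\la_k-\sum_{n\ge1}(n+a)u_n^2 .
\end{equation}

\begin{proposition}\label{per}
Let $a\in\rr$, $s>0$ and $c\in\cc\setminus\{0\}$. The space of $2\pi$-periodic solutions of \eqref{lin} is isomorphic to
$$\ker(T_a(s)+c^2)\oplus\ker(T_{-a}(s)+c^2).$$
For $c>0$ the two summands, when nonzero, are spanned by solutions $\phi_+$ and $\phi_-$ that have real initial values and satisfy $N(\phi_+)>0>N(\phi_-)$. If $c>0$ and $M$ is scalar, then $M=I$ and $a\in\zz$.
\end{proposition}

\begin{proof}
For $(u,v)=\sum(u_n,v_n)e^{in\tau}$ the system becomes
\begin{equation}\label{four}
nv_n=cu_n,\qquad (n+a)u_n+\mu(u_{n+1}+u_{n-1})=-cv_n .
\end{equation}
The equations with $n=0$ give $u_0=0$ and determine $v_0$. The equations with $n\ge1$ are equivalent to \eqref{rec}. Those with $n\le-1$ are equivalent to \eqref{rec} for the sequence $(-1)^nu_{-n}$, with $a$ replaced by $-a$. This proves the first statement.

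For $c>0$ the coefficients can be chosen real, and $N=\frac{2\pi}c\sum n|v_n|^2$. The solution $\phi_+$ involves only $n\ge0$ and $\phi_-$ only $n\le0$. This gives the signs.

Suppose that $M=e^{2\pi i\gamma}I$ with $\gamma\notin\zz$. Then every solution has an expansion over $n\in\gamma+\zz$ satisfying \eqref{four}. We get two independent solutions of the recurrence in \eqref{rec} on $\gamma+\zz$, both tending to zero. Their Wronskian $u_n\tilde u_{n+1}-u_{n+1}\tilde u_n$ is a nonzero constant, which is impossible. So $M=I$, and $\det M=1$ gives $a\in\zz$.
\end{proof}

\subsection{The spectra for opposite integer abscissas}

\begin{lemma}\label{split}
Let $r\in\nn$ and $s>0$. The $r$ lowest eigenvalues of $T_{-r}(s)$ are the eigenvalues of $-\frac14(s-B_r^T)(s-B_r)$. The others are those of $T_r(s)$. In particular,
\begin{equation}\label{shift}
\la_r(-r,s)=-\sigma_r(s)^2/4,\qquad \la_{r+k}(-r,s)=\la_k(r,s)\quad(k\ge1).
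\end{equation}
The function $\sigma_r$ is an increasing analytic diffeomorphism of $(0,\infty)$, and $\sigma_{r+1}\le\sigma_r$.
\end{lemma}

\begin{proof}
Put $D=d/dz$ and consider the Heun operator
\begin{equation}\label{heun}
\mch_a=(z^2D+(a+1)z+\mu)(D-\mu)=e^{\mu z}\Big(zD+a+\mu z+\frac\mu z\Big)zD\,e^{-\mu z}.
\end{equation}
It acts on the quotient $Q$ of the space of entire functions by the line $\cc e^{\mu z}$. To $E=e^{\mu z}\sum v_nz^n$ associate the sequence $\xi_n=\sqrt n\,v_n$, $n\ge1$. This embeds $Q$ into the domain of $T_a(s)$ and turns $\mch_a$ into $T_a(s)$. The image contains all the eigenvectors, because of their factorial decay. Hence $\mch_a$ on $Q$ has the same eigenvalues as $T_a(s)$, each of algebraic multiplicity one.

The Leibniz rule gives $D^r\mch_{-r}=\mch_rD^r$. The map $D^r:Q\to Q$ is onto. Its kernel is the $r$-dimensional space $P$ of polynomials of degree less than $r$. Therefore the algebraic multiplicity of any number for $\mch_{-r}$ on $Q$ is the sum of its multiplicities for $\mch_{-r}|_P$ and for $\mch_r$ on $Q$. So $\spec T_{-r}(s)$ is the {\it disjoint} union of $\spec\mch_{-r}|_P$ and $\spec T_r(s)$.

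In the basis $\binom{r-1}n^{1/2}z^n$, $0\le n<r$, of $P$, the operators $D$ and $(r-1)z-z^2D$ have the matrices $B_r/2$ and $B_r^T/2$. Thus
$$\mch_{-r}|_P=-\tfrac14(s-B_r^T)(s-B_r).$$
This matrix has negative eigenvalues, whereas $\la_1(r,s)\to r+1$ as $s\to0$. So for small $s$ its spectrum lies below $\spec T_r(s)$. By continuity and disjointness, the same holds for all $s>0$. This proves \eqref{shift} and the analyticity of $\sigma_r$.

The matrix $s(s-B_r)^{-1}=\sum_{j<r}(B_r/s)^j$ has non-negative entries, which do not increase with $s$, and it tends to $I$ as $s\to\infty$. Hence $\sigma_r(s)/s$ is non-decreasing and tends to $1$. It follows that $\sigma_r\le s$, $\sigma_r'\ge\sigma_r/s>0$ and $\sigma_r\to\infty$. Finally, the entries of $(s-B_r)^{-1}$ do not exceed the corresponding entries of $(s-B_{r+1})^{-1}$. This gives $\sigma_{r+1}\le\sigma_r$.
\end{proof}

The second formula in \eqref{shift} holds trivially for $r=0$.

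\section{Rotation number and spectrum: proofs of Theorems \ref{thA}--\ref{thC}}
\subsection{The list of adjacencies}

Fix an integer $r\ge0$. We have $\la_k(r,0)=k(k+r)>0$. By \eqref{HF}, $\partial_s\la_k(r,s)<0$ wherever $\la_k(r,s)\le0$. The form $\sum u_nu_{n+1}$ is negative definite on a $k$-dimensional space of finite sequences. So, by the min-max principle, $\la_k(r,s)\to-\infty$ as $s\to\infty$.

Hence for each $\nu\in\rr$ the function $\la_k(r,s)+\nu^2/4$ has exactly one positive zero $s_{r,k}(\nu)$, where it changes sign from plus to minus. By the implicit function theorem, $s_{r,k}$ is analytic and even, and $s_{r,k}'>0$ for $\nu>0$. Clearly $s_{r,k}<s_{r,k+1}$. For $r\ge1$, Lemma \ref{split} also gives $s_{r,0}<s_{r,1}$.

For $\nu=0$ the bounded solutions of \eqref{rec} are the multiples of $(-1)^nJ_{n+r}(s)$. The condition $u_0=0$ means that $J_r(s)=0$. Thus the numbers $s_{r,k}(0)$ are all the positive zeros of $J_r$ in increasing order.

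By Proposition \ref{per}, a point is an adjacency if and only if $a\in\zz$ and $-c^2$ belongs to both $\spec T_a(s)$ and $\spec T_{-a}(s)$. For $a=\pm r$, Lemma \ref{split} shows that this means $-c^2\in\spec T_r(s)$, that is, $s=s_{r,k}(\nu)$ for some $k\ge1$. Along each of these curves $\rho$ is a continuous integer-valued function of $\nu\ge0$, and $\rho=a$ at $\nu=0$. So $\rho=a$ on the whole curve. Statement 1) of Theorem \ref{thA} is proved.

\subsection{Transversality of the boundary curves}

At an adjacency, the solutions of \eqref{lin} with real initial values form a real plane. It has the two bases $\phi_+,\phi_-$ and $e_0,e_\pi$. By Proposition \ref{per}, the quadratic form $N$ is indefinite on this plane.

The real-linear map
$$(u,v)\mapsto e^{-i(a\tau+s\sin\tau)}(\bar v,\bar u)$$
sends solutions to solutions and preserves $N$. It fixes $e_0$ and sends $e_\pi$ to $-e_\pi$. Therefore $e_0$ and $e_\pi$ are $N$-orthogonal, and $N(e_0)N(e_\pi)<0$. By \eqref{dg}, the derivatives $\partial_\nu g_{r,0}$ and $\partial_\nu g_{r,\pi}$ are nonzero and have opposite signs.

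Differentiating the identity $g_{r,\alpha}(\nu,s_{r,k}(\nu))=r$ gives $\partial_sg_{r,\alpha}=-\partial_\nu g_{r,\alpha}/s'_{r,k}$. This proves statement 2).

\subsection{The optimal inequalities}

By \eqref{HF}, $\la_j(a+1,s+1)>\la_j(a,s)$ for all $j$, $a$ and $s>0$. Taking $s=s_{r,k}(\nu)$, we get $\la_k(r+1,s+1)>-c^2$. Hence $s_{r,k}+1<s_{r+1,k}$.

Now take $s=s_{r+1,k}(\nu)$, where $k=0$ is allowed. By \eqref{shift},
$$\la_{k+1}(r,s+1)=\la_{r+k+1}(-r,s+1)>\la_{r+k+1}(-r-1,s)=-c^2 .$$
Therefore
\begin{equation}\label{inter}
s_{r+1,k}+1<s_{r,k+1}\qquad(r,k\ge0).
\end{equation}
Since $s_{1,0}=\nu$, it follows that $s_{0,1}>\nu+1$. Moreover, $s_{0,k+1}>s_{0,k}+2$ and $s_{r,k}\ge s_{0,k}+r$ for $k\ge1$. This proves \eqref{ineq}.

To find the limit, fix $b>2k-1$ and put $s=\nu+r+b$. The quadratic form of $T_r(s)+c^2$ at the vector $\xi_n=(-1)^nu_n/\sqrt n$, with $u_0=0$, equals
$$\sum_{n\ge1}\Big(\frac{(n-c)^2}n-b\Big)u_n^2+\frac s2\sum_{n\ge0}(u_{n+1}-u_n)^2 .$$
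Take $u_n=\varphi((n-c)/\sqrt c)$ with $\varphi\in C_c^\infty(\rr)$. As $c\to\infty$, this expression divided by $\sqrt c$ tends to $\int(\varphi'^2+(y^2-b)\varphi^2)\,dy$. The $k$-th eigenvalue of the harmonic oscillator is $2k-1$, so the limit form is negative definite on some $k$-dimensional subspace of $C_c^\infty(\rr)$. By min-max, $\la_k(r,s)<-c^2$ for large $\nu$. This means $s_{r,k}<\nu+r+b$. Theorem \ref{thA} is proved.

\subsection{The intersection of a tongue with its axis}

We work in the quadrant $\{\nu,s>0\}$ of the plane $a=r$, and we allow $r=0$. By \eqref{det}, \eqref{floq}, Proposition \ref{per} and Lemma \ref{split}, the equality $g_{r,\alpha}=r$ can hold only if $-c^2\in\spec T_{-r}(s)$.

For $k\ge0$ consider the connected region $R_k=\{s_{r,k}(\nu)<s<s_{r,k+1}(\nu)\}$. By \eqref{shift}, $-c^2\notin\spec T_{-r}(s)$ in $R_k$. So the two functions $h(\alpha)-\alpha-2\pi r$, $\alpha=0,\pi$, have constant signs there.

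Fix $s\in(j_{r,k},j_{r,k+1})$, where $j_{r,0}=0$. Then $(\nu,s)\in R_k$ for small $\nu$, and
$$h(\alpha)-\alpha-2\pi r=2\pi\nu J_r(-s)\cos\alpha+O(\nu^2).$$
Thus the two signs are opposite. This means that $r$ lies strictly between $g_{r,0}$ and $g_{r,\pi}$ throughout $R_k$. By continuity, $\rho=r$ for all $s\ge s_{r,0}(\nu)$.

Now let $r\ge1$ and consider the connected region $\{\nu>\sigma_r(s)\}$. In it, $-c^2\in\spec T_{-r}(s)$ only on the $r-1$ curves along which $\nu$ is one of the larger singular values of $s-B_r$. On each of these curves $\rho$ is an integer, hence a constant. As $s\to0$, the value of $\nu$ on the curve tends to some $\nu_0>0$, because $B_r$ has rank $r-1$. The autonomous equation $\theta'=\nu_0\cos\theta+r$ has rotation number $\sqrt{\max(r^2-\nu_0^2,0)}<r$. So these curves do not meet $L_r$.

Consequently $\min(g_{r,0},g_{r,\pi})-r$ does not vanish in the region. It is positive for $\nu>r+s$, where $\rho=0$. Hence it is positive in the whole region, that is, $\rho<r$ there. Theorem \ref{thB} is proved.

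\subsection{Monotonicity with respect to $\nu$}

Fix $a\in\rr$ and $s>0$. The function $\Delta$ is even and entire in $\nu$, of exponential type. So $G=\Delta-2\cos\pi a$ is an entire function of $w=\nu^2$ of order at most $1/2$. By \eqref{det} and Proposition \ref{per}, its zeros are $w=0$ and the numbers $-4\la_k(\pm a,s)$. They are real and bounded above. Hadamard's theorem gives
$$\frac{G'(w)}{G(w)}=\sum_j\frac1{w-w_j},$$
where the zeros $w_j$ are counted with multiplicity. We obtain the following property.

\smallskip
$(*)$ {\it Between consecutive zeros, $\log|G|$ has a negative second derivative in $w$. To the right of the last zero it is strictly increasing.}
\smallskip

First let $l-1<a<l$. The non-negative numbers congruent to $\pm a$ modulo $2$ form a sequence $\rho_1<\rho_2<\dots$ with
$$\rho_j\in(j-1,j),\qquad \rho_j+\rho_{j+1}=2j,\qquad \rho_l=a .$$
Since $a>0$, we have $\rho\ge0$. By \eqref{floq}, $G=0$ exactly when $\rho$ is one of the $\rho_j$. By \eqref{HF} and \eqref{shift},
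$$\la_1(a,s)>\la_1(l-1,s)=\la_l(1-l,s)>\la_l(-a,s)>\la_l(-l,s)=-\sigma_l(s)^2/4 .$$
Hence $G$ vanishes at no more than $l-1$ points $\nu\ge\sigma_l(s)$.

On the other hand, $\rho=0$ for large $\nu$. For $0\le\nu\le\sigma_l(s)$ we have $\rho\ge l-1$. This is clear for $l=1$; for $l>1$ it follows from Theorem \ref{thB} on the line $a=l-1$, since $\sigma_l\le\sigma_{l-1}$. So on $[\sigma_l(s),\infty)$ the function $\rho$ takes each of the values $\rho_1,\dots,\rho_{l-1}$ exactly once, at points $z_1>\dots>z_{l-1}$, and $G$ has no other zeros there. Let $z_l\in[0,\sigma_l(s))$ be the next value of $\nu$ at which $G$ vanishes. By continuity and the bound $\rho\ge l-1$, we have $\rho=\rho_l$ at $z_l$.

For $\nu\in(z_{j+1},z_j)$ the values of $\rho$ fill the interval $(\rho_j,\rho_{j+1})$, which is symmetric about $j$. Two symmetric non-integer values of $\rho$ give the same value of $\Delta$. By $(*)$, $\Delta$ takes each value at most twice on $(z_{j+1},z_j)$. So each non-integer value of $\rho$ is taken at most once there. The same holds on $(z_1,\infty)$, where $\Delta$ is strictly monotone and $0\le\rho<\rho_1$.

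A continuous function on an interval that takes each non-integer value at most once is monotone. Hence $\rho$ is non-increasing on $[z_l,\infty)\supset[\sigma_l(s),\infty)$. The case $a=l$ follows by continuity.

Now let $a=g_{r,\alpha}(\nu,s)$ and $\nu>\sigma_l(s)$. This point is not an adjacency, since $s<s_{l,0}<s_{l,1}$. So it lies on just one boundary curve of $L_r$. Near it, $\rho-r$ vanishes on one side of this curve and has a constant nonzero sign on the other side. The monotonicity of $\rho$ gives $\partial_\nu g_{r,\alpha}\ge0$. It remains to exclude equality.

Suppose that $G\ne0$ at our point and $\partial_\nu g_{r,\alpha}=0$. Differentiating the identity $\Delta=2(-1)^r$ along the graph of $g_{r,\alpha}$, we get $\partial_\nu\Delta=0$. By $(*)$, $|G|$ has a strict local maximum in $\nu$. Thus $|\Delta|<2$ for all nearby values of $\nu$ other than the given one. Then $\rho$ has a strict local extremum, contrary to its monotonicity.

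Suppose that $G=0$ at our point. Then $\cos\pi a=\pm1$, so $a=l$ and $M$ is unipotent. The eigenvector $e_\alpha$ of $M$ is therefore a periodic solution. Since $-c^2\notin\spec T_l(s)$, it is proportional to $\phi_-$. Hence $N(e_\alpha)<0$, and \eqref{dg} gives $\partial_\nu g_{r,\alpha}>0$. Theorem \ref{thC} is proved.

\section{The return map: proof of Theorem \ref{thD}}
\subsection{The compatible equations}

Along a solution of \eqref{iso} put
\begin{align*}
F&=a+s\big(pq+q\cos\theta+\cos\tau+p\cos(\theta-\tau)\big),\\
V&=q\sin\theta+\sin\tau-p\sin(\theta-\tau).
\end{align*}
When $p=0$, the equation $\theta_\tau=F$ is \eqref{th} with $\nu=sq$. The equations $\theta_\tau=F$ and $\theta_s=V$ are compatible; this is the isomonodromy of \cite{BG}. Indeed, both $F_s$ and $V_\tau+FV_\theta-VF_\theta$ are equal to
$$\cos\tau+s(q^2-p^2)+\big(q(a+spq)-sp\big)\cos\theta+\big(p+sq-p(a+spq)\big)\cos(\theta-\tau).$$
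Since $V$ is $2\pi$-periodic in $\theta$ and $\tau$, its flow at $\tau=0$ conjugates the lifted period maps for different $s$. Thus $\mcp$ preserves $\rho$ and the smooth conjugacy class of the period map. In particular, it preserves the set of adjacencies, and it preserves $|\Delta|$ at hyperbolic points.

For a nonzero solution, $p'=q\ne0$ at every zero of $p$. Hence $\mcd$ is open and $\mcp$ is an analytic diffeomorphism onto an open set. Its inverse is the backward return.

Where $|p|<1$, elimination of $q$ from \eqref{iso} gives
$$p''+\frac{p'}s+\frac{p\,(p'^2-a^2/s^2)}{1-p^2}+p(1-p^2)=0,$$
which depends only on $a^2$. At $p=1$ one has $p'=-a/s$. So for $a\ge0$ a solution starting at $p=0$ never reaches $p=1$; for $a=0$ this follows from the invariance of the line $p=1$. For $a<0$, a solution that reaches $p=1$ never comes back below it. Therefore $\mcd$ and $\mcp$ are symmetric under $a\mapsto-a$. In Subsections 4.2 and 4.3 we assume $a\ge0$.

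\subsection{A non-oscillation condition}

Substitute $e^{i\theta}=\Phi$ and $e^{i\tau}=-e^y$, with $y$ real. The compatible pair becomes a compatible pair of real Riccati equations:
\begin{align}
\Phi_y&=(a+spq-s\cosh y)\Phi+\tfrac s2(q-pe^{-y})\Phi^2+\tfrac s2(q-pe^y),\label{Ry}\\
\Phi_s&=-\Phi\sinh y+\tfrac12(q+pe^{-y})\Phi^2-\tfrac12(q+pe^y).\label{Rs}
\end{align}
We also regard them as smooth equations for a real angle $\vartheta$ with $\tan\vartheta=\Phi$. In this way their solutions continue through the poles of $\Phi$.

Let $(a,p,q,s)$ range over a compact set with $s>0$. For bounded $\Phi$ and $y\le0$, the right-hand sides of \eqref{Ry} and \eqref{Rs} are
$$-\tfrac s2e^{-y}\Phi(1+p\Phi)+O(1)\quad\text{and}\quad \tfrac12e^{-y}\Phi(1+p\Phi)+O(1).$$
Choose a small $\varepsilon>0$ and then a large negative $y_0$. In the half-strip $\{|\Phi|\le\varepsilon,\ y\le y_0\}$, the field \eqref{Ry} points inward on the sides $\Phi=\pm\varepsilon$, and its derivative in $\Phi$ is at most $-1$. So exactly one solution $\Phi_-$ of \eqref{Ry} stays in the half-strip for all $y\le y_0$.

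This solution is the limit of the solutions starting from $0$ at times tending to $-\infty$. It depends continuously on the parameters. The barriers $\pm Ce^y$, with $C$ large, show that $\Phi_-=O(e^y)$. Let $\vartheta(y)$ denote its angle, normalized by $\vartheta(-\infty)=0$.

\begin{definition}
The point $(a,p,q,s)$ is {\it subcritical} if $|\vartheta(0)|<\pi/4$. In that case we put $m=\Phi_-(0)\in(-1,1)$.
\end{definition}

Subcriticality is invariant under the symmetry $(p,q)\mapsto(-p,-q)$, which changes the sign of $\vartheta$.

\begin{proposition}\label{inv}
If one point of a solution of \eqref{iso} is subcritical, then all its points are, and
\begin{equation}\label{m}
\frac d{ds}\log\frac{1-m}{1+m}=p+q .
\end{equation}
\end{proposition}

\begin{proof}
Work on a compact interval of $s$. By compatibility, the flow of \eqref{Rs} carries solutions of \eqref{Ry} to solutions of \eqref{Ry}. For decreasing $s$ it maps the half-strip into itself. By uniqueness it carries $\Phi_-$ to $\Phi_-$, together with the normalized angle. At $y=0$ equation \eqref{Rs} reads $\Phi_s=\frac12(p+q)(\Phi^2-1)$. The angles $\pm\pi/4$ are stationary for it, and \eqref{m} follows.
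\end{proof}

\begin{proposition}\label{thr}
For $\nu>0$, the point $(a,0,\nu/s,s)$ is subcritical if and only if $\nu<\nu_*(a,s)$. One has $\nu_*>0$ and
\begin{equation}\label{nub}
\nu_*(a,s)\le\frac{\pi/2+s\sinh L}L\quad\text{for every }L>0 .
\end{equation}
For $r\in\nn$ one has $\nu_*(r,s)=\sigma_r(s)$.
\end{proposition}

\begin{proof}
Put $W=s\cosh y-a$. For $p=0$ equation \eqref{Ry} becomes
\begin{equation}\label{R0}
\Phi_y=c(1+\Phi^2)-W\Phi,\qquad\text{or}\qquad \vartheta_y=c-\tfrac12W\sin2\vartheta .
\end{equation}
By comparison, $\vartheta(0)$ strictly increases with $\nu$, and it vanishes at $\nu=0$. For $\nu>0$ the angle crosses multiples of $\pi/2$ only upward. So if $\vartheta(0)\le\pi/4$, then $0<\vartheta<\pi/2$ and $\vartheta_y\ge c-\mu\cosh y$ for $y\le0$. Integrating over $[-L,0]$, we get $\nu L\le\pi/2+s\sinh L$. Hence there is a unique $\nu>0$ with $\vartheta(0)=\pi/4$, and it satisfies the bound in \eqref{nub}.

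Consider this value of $\nu$. Equation \eqref{R0} has the symmetry $\Phi(y)\mapsto1/\Phi(-y)$, and $\Phi_-(0)=1$. So $\Phi_-(y)\Phi_-(-y)=1$, and $\Phi_-$ is finite and positive on $\rr$. By \eqref{R0}, the function
$$\psi=\exp\int_0^y\Big(\frac W2-c\Phi_-\Big)=\frac1{\Phi_-}\exp\int_0^y\Big(\frac c{\Phi_-}-\frac W2\Big)$$
satisfies $-4\psi''+(W^2+2W')\psi=\nu^2\psi$. The first expression shows that it decays rapidly at $-\infty$, and the second one that it decays rapidly at $+\infty$. A positive eigenfunction of \eqref{schr} belongs to the lowest eigenvalue. Thus $\nu=\nu_*$.

Let $a=r\in\nn$. The inverse of $(s-B_r^T)(s-B_r)$ has positive entries. By Perron's theorem, the eigenvalue $-\sigma_r^2/4$ of $\mch_{-r}|_P$ has an eigenvector $E$ that is a polynomial with positive coefficients. By \eqref{heun}, the function $v(y)=\exp(-\mu e^y)E(e^y)$ solves $v''+Wv'+\frac14\sigma_r^2v=0$. Therefore $E(e^y)\exp(-\mu\cosh y-ry/2)$ is a positive eigenfunction of \eqref{schr} with eigenvalue $\sigma_r^2$.
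\end{proof}

\subsection{The domain of the return map}

Take a solution of \eqref{iso} with $p(s_0)=0$ and $q(s_0)>0$. Let $(s_0,s_1)$ be the maximal interval on which it exists and $p>0$. Recall that $p<1$ there. The solution returns if and only if $s_1<\infty$ and $q$ is bounded, and then $q(s_1)<0$.

Put $X=s(1+p)(1-q)$. Direct differentiation gives
\begin{align}
X'&=(p+q)(X-a)+1+p,\label{X}\\
(sq)'&=aq-sp(1-q^2).\label{sq}
\end{align}
While $q>0$, we also have
\begin{equation}\label{ang}
\Big(\arctan\frac pq\Big)'=1-\frac{2p^2q^2}{p^2+q^2}-\frac{(2a-1)pq}{s(p^2+q^2)}\ge1-q-\frac{|2a-1|}{2s}.
\end{equation}
If $q=p$ somewhere on $(s_0,s_1)$, let $\hat s$ be the first such moment. There $(q-p)'=p\big(\frac{2a-1}s-2(1-p^2)\big)\le0$. Hence
\begin{equation}\label{hat}
X=s(1-p^2)\ge a-\tfrac12\quad\text{at }s=\hat s .
\end{equation}

\begin{lemma}\label{ret}
The solution returns if and only if it is subcritical.
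\end{lemma}

\begin{proof}
Suppose that it returns. Then $\hat s$ exists. At $s=\hat s$, on the curves $\Phi=\pm e^{y/2}$, the last two terms of \eqref{Ry} cancel. By \eqref{hat}, on these curves
$$\Phi_y/\Phi=a+sp^2-s\cosh y<\tfrac12\quad\text{for }y<0 .$$
So they are an upper and a lower barrier. Since $\Phi_-=O(e^y)$, comparison gives $|\Phi_-|<e^{y/2}$ for all $y\le0$. Thus the solution is subcritical.

Conversely, suppose that it is subcritical.

{\it Step 1: the moment $\hat s$ exists.} Otherwise $q>p$ on $(s_0,s_1)$. Then the right-hand side of \eqref{Ry} is positive at $\Phi=0$ for $y\le0$. So $\vartheta(0)\ge0$, that is, $m\ge0$. By \eqref{m},
$$\int_{s_0}^{s_1}(p+q)\,ds\le\log\frac{1+m(s_0)}{1-m(s_0)}<\infty .$$
Since $q'/q\le q+|a-1|/s$, the function $q$ is bounded on bounded intervals. A return is impossible while $q>0$, so $s_1=\infty$. Now \eqref{ang} gives $\arctan(p/q)\to\infty$, which is absurd.

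{\it Step 2: $q$ vanishes somewhere on $(\hat s,s_1)$.} Suppose that $q>0$ there. Put $\zeta=X-a+\frac12$. Then $\zeta(\hat s)\ge0$ by \eqref{hat}, and by \eqref{X}
$$\zeta'=(p+q)\zeta+1+\tfrac12(p-q).$$
As long as $q<1$, this yields $\zeta\ge(s-\hat s)/2$. At a first moment after $\hat s$ with $q=1$, we would have $\frac12-a=\zeta>0$. Then $q'=(a-1)/s<0$ at that moment, which is impossible. So $0<q<1$ on $(\hat s,s_1)$, and again $s_1=\infty$.

Now $2s(1-q)\ge X\ge(s-\hat s-1)/2$. Hence $q\le4/5$ for large $s$, and \eqref{ang} gives the same contradiction as in Step 1.

{\it Step 3: $p$ returns to zero.} At a zero of $q$ in $(s_0,s_1)$ we have $q'=-p<0$. So $q$ stays negative after its first zero. By \eqref{sq}, from then on
\begin{equation}\label{neg}
(s|q|)'=a|q|+sp(1-q^2)\le a|q|+s .
\end{equation}
Thus $q$ is bounded on bounded intervals. Moreover, $s|q|$ does not decrease while $|q|\le1$. So from some moment on $s|q|\ge\delta$ for a constant $\delta>0$. Then $(\operatorname{artanh}p)'\le q\le-\delta/s$, which forces $s_1<\infty$.
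\end{proof}

Lemma \ref{ret} and Proposition \ref{thr} give $\mcd=\{0<\nu<\nu_*\}$. The return point is subcritical by Proposition \ref{inv}. It remains so after changing the sign of $q$. Hence $\mcp(\mcd)\subset\mcd$, and statement 1) of Theorem \ref{thD} is proved.

We will also need a bound for returning solutions. If $X<-2$ at some moment, then $q>1$, and $X'<0$ by \eqref{X}. These inequalities persist, so there is no return. Thus a returning solution satisfies $q\le1+2/s$. Together with \eqref{neg} this proves the following.

\begin{proposition}\label{bd}
If $a$, $1/s_0$ and $s_1$ are bounded, then the returning solutions are uniformly bounded on $[s_0,s_1]$.
\end{proposition}

\subsection{The action on adjacency curves and on components}

Fix an integer $r\ge0$. Let $(a,\nu,s)\in L_r$ and $s\ge s_{r,1}(\nu)$. By \eqref{inter}, $s>s_{r+1,0}(\nu)$. By Theorem \ref{thB} and symmetry, $\rho=\pm(r+1)$ at the points with abscissas $\pm(r+1)$ and the same $\nu$, $s$. Hence $|a|<r+1$, and \eqref{ineq} gives $s>\nu+|a|$.

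The right-hand side of \eqref{R0}, written for $|a|$, is then negative at $\Phi=1$ for all $y$. So $0<\Phi_-<1$, and the point is subcritical. We have shown that
$$\mcc_{r,k}\subset\mcd\quad\text{and}\quad U_{r,k}\subset\mcd\qquad\text{for }k\ge1 .$$
In contrast, $U_{r,0}$ contains points with $\nu=1$ and arbitrarily small $s$. By \eqref{nub}, $\nu_*\to0$ uniformly in $a$ as $s\to0$. Thus $U_{r,0}\not\subset\mcd$.

Next we recall the limit of $\mcp$ at $\nu=0$, found in \cite{G23}. Let $a=r$, $\nu\to0$ and $s_0\to\bar s>0$. Then $(p,q)/\nu$ converges to a nonzero solution of the linearization of \eqref{iso}. Its first component solves the Bessel equation of order $r$ and vanishes at $\bar s$. Hence
\begin{equation}\label{lim}
\mcp(r,\nu,s_0)\to(r,0,\bar s^{\,*}),
\end{equation}
where $\bar s^{\,*}$ is the next zero of that component. If $\bar s=j_{r,k}$ with $k\ge1$, then $\bar s^{\,*}=j_{r,k+1}$. If $\bar s\in(j_{r,k},j_{r,k+1})$ with $k\ge0$, then $\bar s^{\,*}\in(j_{r,k+1},j_{r,k+2})$ by Sturm's separation theorem.

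The set $\mcp(\mcc_{r,k})$ is connected and consists of adjacencies of $L_r$. By \eqref{lim}, it lies in $\mcc_{r,k+1}$ and accumulates at its end $\nu=0$. It is unbounded, because $\mcp$ increases $s$. So $\mcp(\mcc_{r,k})=\mcc_{r,k+1}$.

\begin{lemma}\label{clo}
For every $k\ge0$ the set $\mcp(U_{r,k}\cap\mcd)$ is a union of some of the components $U_{r,j}$.
\end{lemma}

\begin{proof}
This set is open and lies in $U=\bigcup_jU_{r,j}$. We show that it is closed in $U$. Let $Y_n\in U_{r,k}\cap\mcd$ and $\mcp(Y_n)\to Z\in U$. The coordinates $a$ and $s$ of $Y_n$ are bounded, and so is $\nu$, by \eqref{nub}. Passing to a subsequence, we may assume that $Y_n\to Y$.

We have $|\Delta(Y)|=|\Delta(Z)|>2$. Since $|\Delta|\le2$ when $\nu=0$, it follows that $\nu(Y)>0$. Then $s(Y)>0$ by \eqref{nub}. Thus $Y$ is a hyperbolic point in the closure of $U_{r,k}$, so $Y\in U_{r,k}$.

By the symmetry $a\mapsto-a$ and Proposition \ref{bd}, we may pass to the limit in the solutions of \eqref{iso} joining $Y_n$ to $\mcp(Y_n)$. We get a solution on $[s(Y),s(Z)]$ with $p\ge0$ and with $p=0$ at both ends. Its component $q$ is positive at the left end and negative at the right end. The zeros of $p$ are simple, so there are none inside the segment. Hence $Y\in\mcd$ and $\mcp(Y)=Z$.
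\end{proof}

In Subsection 3.4 we showed that $U_{r,k}$ contains the region $R_k$ of the plane $a=r$. So by \eqref{lim}, the set $\mcp(U_{r,k}\cap\mcd)$ meets $U_{r,k+1}$. By Lemma \ref{clo}, it contains $U_{r,k+1}$. Since $\mcp$ is injective, it contains no other $U_{r,j}$ with $j\ge1$. It does not contain $U_{r,0}$ either, because $\mcp(\mcd)\subset\mcd$ and $U_{r,0}\not\subset\mcd$. Therefore $\mcp(U_{r,k}\cap\mcd)=U_{r,k+1}$ for all $k\ge0$. Theorem \ref{thD} is proved.

\end{document}
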